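\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=1.05in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{numlemma}{Numerical Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\BCC}{\mathrm{BCC}}
\newcommand{\FCC}{\mathrm{FCC}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\av}[1]{\langle#1\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}

\title[A near-sharp Neumann bound for Voronoi cells]{A Computer-Free, Near-Sharp Bound for the First Positive Neumann Eigenvalue of 3D Lattice Voronoi Cells}
\author{Claude}
\date{Autonomous unpublished manuscript}
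\subjclass[2020]{Primary 35P15; Secondary 11H06, 52C07}
\keywords{Neumann eigenvalue, lattice Voronoi cell, periodic corrector, second moment}

\begin{document}
\begin{abstract}
Deng and Luo showed, with extensive computer assistance, that BCC uniquely maximizes the first positive Neumann eigenvalue among three-dimensional lattice Voronoi cells of volume one, with value $10.8374\ldots$. We give a short proof by hand of a weaker statement. The eigenvalue is always below $10.97$. It is below $10.835$ for FCC, and for every lattice whose second moment exceeds that of BCC by at least one percent. We do not recover the sharp inequality for the other lattices, or its equality case.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
We bound the first Neumann eigenvalue of every three-dimensional lattice cell, within $1.3\%$ of the optimal constant, by adding a periodic gradient to the coordinate functions. \emph{This falls short of a simpler proof of the full theorem of Deng and Luo} \cite{DL}. Remark~\ref{rem:gap} says exactly what is missing.

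The Voronoi cell of a full-rank lattice $\Lambda\subset\R^3$ is
\[
 V_\Lambda=\{x\in\R^3:|x|=\dist(x,\Lambda)\},
\]
and its volume is the covolume of $\Lambda$. The first positive Neumann eigenvalue $\mu_1(V)$ of a convex body $V$ is the largest constant for which
\begin{equation}\label{eq:poincare}
 \mu_1(V)\int_Vu^2\le\int_V|\nabla u|^2
 \qquad\text{whenever }u\in H^1(V),\ \int_Vu=0.
\end{equation}
It scales as $\mu_1(tV)=t^{-2}\mu_1(V)$. At volume one, comparison with the ball \cite{Szego,Weinberger} yields $\mu_1(V)\le11.259\ldots$.

Let $\BCC$ and $\FCC$ be the body-centered and face-centered cubic lattices of covolume one. Our only non-elementary input is the theorem of Barnes and Sloane \cite{BS}: every lattice $\Lambda\subset\R^3$ of covolume one satisfies
\begin{equation}\label{eq:BS}
 \int_{V_\Lambda}|x|^2\dd x\ge M_*:=\int_{V_\BCC}|x|^2\dd x=\frac{19}{64\cdot2^{1/3}}.
\end{equation}
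Define the relative excess of the second moment by
\[
 \delta(\Lambda)=\frac1{M_*}\int_{V_\Lambda}|x|^2\dd x-1\ge0.
\]

\begin{theorem}\label{thm:main}
If $\Lambda\subset\R^3$ is a lattice of covolume one, then
\begin{equation}\label{eq:main}
 \mu_1(V_\Lambda)<\max\{10.97-13.5\,\delta(\Lambda),\ 10.6\}\le10.97.
\end{equation}
Moreover,
\begin{equation}\label{eq:excluded}
 \mu_1(V_\Lambda)<10.835\qquad
 \text{if }\delta(\Lambda)\ge0.01\text{ or }\Lambda=\FCC.
\end{equation}
\end{theorem}

\begin{remark}[Relation to the sharp theorem]\label{rem:gap}
Theorem~1.1 of \cite{DL} asserts that
\begin{equation}\label{eq:sharp}
 \mu_1(V_\Lambda)\le\mu_1(V_\BCC)
\end{equation}
at covolume one, with equality only for orthogonal images of $\BCC$. Its proof involves a flux space of dimension $6138$, a trial polynomial with $70$ coefficients, and a cover by $91899$ boxes.

Theorem~\ref{thm:main} uses no result of \cite{DL}. Comparing the two statements, however, requires the computer-assisted bound $\mu_1(V_\BCC)>10.837$ from \cite[Section~3]{DL}, which we do not reprove. Given that number, \eqref{eq:main} is \eqref{eq:sharp} up to the factor $1.0123$, against $1.039$ for the ball. The lattices in \eqref{eq:excluded} then satisfy \eqref{eq:sharp} strictly.

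For the other lattices with $0<\delta(\Lambda)<0.01$ we prove neither \eqref{eq:sharp} nor its strictness. They include all small perturbations of $\BCC$ and form the hardest part of the problem. There \cite{DL} remains the only proof known to us.
\end{remark}

The planar analogue of \eqref{eq:sharp} is due to Luo and Xie \cite{LX}. Inequality \eqref{eq:BS} was extended to moments of order near two by Bourne, Cagnetti and Roper \cite{BCR}, and to all orders $p\ge1$ by Luo \cite{Luo}. For the surface-area problem, see \cite{CN,HS}. Milman \cite{Milman} relates the covariance of $V_\Lambda$ to a different eigenvalue, the spectral gap of the flat torus.

Several ingredients below are borrowed. Summing \eqref{eq:poincare} over the components of a vector field is Weinberger's device \cite{Weinberger}. Functions of the form ``linear plus periodic'' are the correctors of homogenization \cite{BLP}. Taking a trace so that $\int|D^2\phi|^2=\int(\Delta\phi)^2$ applies is familiar from Hashin--Shtrikman bounds \cite{Milton}. The projection along a shortest vector in Lemma~\ref{lem:short} comes from \cite[Section~2]{DL}. We know of no earlier statement of Proposition~\ref{prop:corrector}, on which the argument rests.

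Section~\ref{sec:bounds} contains that proposition and two geometric lemmas. Section~\ref{sec:fcc} treats FCC, and Section~\ref{sec:global} completes the proof. The arithmetic is written out in the Appendix.

\section{Periodic correctors and geometric bounds}\label{sec:bounds}
Every periodic function produces an upper bound for $\mu_1$, and convexity controls the radial ones.

For a cell $V=V_\Lambda$ of any volume, write
\[
 \av f=\frac1{|V|}\int_Vf,\qquad \Var f=\av{f^2}-\av f^2.
\]
Since $V$ is a fundamental domain, the mean of a $\Lambda$-periodic function over $V$ is its mean over the torus $\R^3/\Lambda$.

\begin{proposition}\label{prop:corrector}
Let $\mu=\mu_1(V)$. Every real, Lipschitz, $\Lambda$-periodic function $F$ satisfies
\begin{equation}\label{eq:corrector}
 \frac3\mu\ge\av{|x|^2}-\av{|\nabla F-x|^2}+\mu\Var F.
\end{equation}
In particular, \eqref{eq:corrector} holds for every Lipschitz function of $|x|$ on $V$.
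\end{proposition}

\begin{proof}
Subtract a constant so that $\av F=0$. By Fourier series there is a periodic $\phi\in H^2_{\rm loc}(\R^3)$ with $-\Delta\phi=\mu F$, and
\[
 \av{\nabla\phi}=0,\qquad
 \av{|D^2\phi|^2}=\av{(\Delta\phi)^2}=\mu^2\av{F^2}.
\]
Put $U=x+\nabla\phi$ on $V$. Its components have mean zero because $V=-V$. Their total energy is
\[
 \av{|DU|^2}=3+2\av{\Delta\phi}+\av{|D^2\phi|^2}=3+\mu^2\av{F^2}.
\]
Integration by parts on the torus shows that $\av{\nabla\phi\cdot\nabla F}=\mu\av{F^2}$. Hence
\[
 \av{|U|^2}\ge2\av{U\cdot\nabla F}-\av{|\nabla F|^2}
 =\av{|x|^2}-\av{|\nabla F-x|^2}+2\mu\av{F^2}.
\]
By \eqref{eq:poincare}, $\mu\av{|U|^2}\le\av{|DU|^2}$, and \eqref{eq:corrector} follows. For the last assertion, note that $f(|x|)$ agrees on $V$ with the periodic function $f(\dist(x,\Lambda))$.
\end{proof}

The next lemma is a cruder form of a bound in \cite{DL}, where a comparison with the regular hexagon leads to the constant $10.634$. The cubic profile below also appears in \cite{LX}.

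\begin{lemma}[Shortest vector]\label{lem:short}
If $\Lambda$ has covolume one and its shortest nonzero vector $v$ has length $a$, then
\[
 \mu_1(V)\le\frac{112\pi}{33}\,a<10.663\,a.
\]
\end{lemma}

\begin{proof}
Let $w(y)$ be the length of the fiber of $V$ over $y\in v^\perp$. The cell lies between the bisectors of $\pm v$, so $0\le w\le a$. Also, $w$ is even and $\int w=1$.

Put $g(t)=t-t^3/3$ for $0\le t\le1$, and $g(t)=2/3$ for $t\ge1$. With $t=\sqrt{\pi a}\,|y|$, apply \eqref{eq:poincare} to the two odd functions $g(t)y_i/|y|$ and add:
\[
 \mu_1(V)\int g^2w\dd y\le\pi a\int\bigl(g'^2+g^2/t^2\bigr)w\dd y.
\]
The disk $D=\{t\le1\}$ has area $1/a$. Thus $w-a\mathbf1_D$ has integral zero, is nonpositive on $D$, and is nonnegative off $D$. Since $g^2$ is nondecreasing and $g'^2+g^2/t^2$ is nonincreasing, the inequality remains true with $a\mathbf1_D$ in place of $w$. It remains to compute
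\[
 \int_0^1\bigl(g'^2+g^2/t^2\bigr)t\dd t=\frac{14}{27},\qquad
 \int_0^1g^2t\dd t=\frac{11}{72}.\qedhere
\]
\end{proof}

Now suppose that $|V|=4\pi/3$. Let $B_r$ be the ball of radius $r$ about the origin, let $h$ be half the length of a shortest nonzero lattice vector, and put $R=\max_V|x|$. Define
\begin{equation}\label{eq:sigma}
 s(r)=\frac{|V\cap B_r|}{|V|},\qquad \sigma(r)=s(r)^{1/3}\qquad(0\le r\le R).
\end{equation}
Thus $\sigma(r)$ is the radius of the ball with the same volume as $V\cap B_r$. The map $s$ is an increasing homeomorphism onto $[0,1]$. If $x$ is uniformly distributed on $V$, then $s(|x|)$ is uniformly distributed on $[0,1]$. Writing $r(s)$ for the inverse map, set
\begin{equation}\label{eq:e}
 e(s)=r(s)^2-s^{2/3}\qquad(0\le s\le1).
\end{equation}

\begin{lemma}[Radial profile]\label{lem:profile}
The function $\sigma$ is $1$-Lipschitz. The function $e$ vanishes on $[0,h^3]$, and it is convex and nondecreasing on $[0,1]$.
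\end{lemma}

\begin{proof}
Clearly $\sigma(r)\le r$, with equality for $r\le h$ because $B_h\subset V$. So $e\ge0$, and $e=0$ on $[0,h^3]$.

Let $A(r)$ be the area of $V\cap\partial B_r$. Then $s$ is Lipschitz, with $s'=A/|V|$ almost everywhere. As $V$ is star-shaped, $A(r)/r^2$ is nonincreasing, and so $|V\cap B_r|\ge rA(r)/3$. This means that $s'\le3s/r$, whence $0\le\sigma'\le\sigma/r\le1$.

Choose the first coordinate axis along a shortest vector. Then $V\subset\{|x_1|\le h\}$, and for $|t|\le h$ the slice $V\cap\{x_1=t\}$ is convex and contains $(t,0,0)$. Consequently the angular measure
\[
 \theta(t,\rho)=\bigl|\{\omega\in\mathbb S^1:(t,\rho\omega)\in V\}\bigr|
\]
is nonincreasing in $\rho$. By Archimedes' theorem the area element of $\partial B_r$ is $r\dd t\dd\omega$. For $r\ge h$ we obtain
\[
 \frac{A(r)}r=\int_{-h}^h\theta\bigl(t,\sqrt{r^2-t^2}\bigr)\dd t,
\]
which is nonincreasing in $r$.

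The derivative of $s$ with respect to $r^2$ is $A(r)/(2r|V|)$. Hence $s$ is an increasing concave function of $r^2$ on $[h^2,R^2]$, and $r(s)^2$ is convex on $[h^3,1]$. Since $-s^{2/3}$ is convex, so is $e$ on that interval. As $e$ is nonnegative and vanishes on $[0,h^3]$, it is convex and nondecreasing on all of $[0,1]$.
\end{proof}

\section{The FCC cell}\label{sec:fcc}
The value $\delta(\FCC)=0.0025\ldots$ is too small for \eqref{eq:main} to separate FCC from BCC, so we insert two shells of Fourier modes in \eqref{eq:corrector}.

\begin{numlemma}\label{num:fcc}
For $6.825\le\mu\le8$,
\begin{equation}\label{eq:fccnum}
 \frac38+\frac{29\mu}{3840}
 +\frac{\mu^2}{\pi^8}\left(\frac{512}{9(3\pi^2-\mu)}+\frac6{4\pi^2-\mu}\right)>\frac3\mu.
\end{equation}
\end{numlemma}

\begin{proposition}\label{prop:fcc}
$\mu_1(V_\FCC)<10.835$.
\end{proposition}

\begin{proof}
Work with $\Lambda=\{v\in\Z^3:v_1+v_2+v_3\text{ even}\}$, of covolume two. Its cell is
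\[
 V=\{x:|x_i|+|x_j|\le1\text{ for }i\ne j\}.
\]
Put $\mu=\mu_1(V)$ and $\psi=\frac12\dist(\cdot,\Lambda)^2$.

Write $[f]$ for the mean of $f$ over $\partial V$. The signed permutations of coordinates act transitively on the twelve facets. If $f$ is invariant under them, $[f]$ is therefore its mean over the single facet
\[
 x=\tfrac12(1+\alpha+\beta,\ 1-\alpha-\beta,\ \alpha-\beta),\qquad
 |\alpha|,|\beta|\le\tfrac12.
\]
On this facet,
\begin{align*}
 |x|^2&=\tfrac12+\tfrac34(\alpha^2+\beta^2)+\tfrac12\alpha\beta,\\
 \textstyle\prod_i\cos\pi x_i
 &=-\tfrac12\cos\tfrac{\pi(\alpha-\beta)}2
 +\tfrac14\cos\tfrac{\pi(3\alpha+\beta)}2+\tfrac14\cos\tfrac{\pi(\alpha+3\beta)}2,\\
 \textstyle\sum_i\cos2\pi x_i&=\cos\pi(\alpha-\beta)-2\cos\pi(\alpha+\beta).
\end{align*}
Integrating in $\alpha$ and $\beta$, we find
\begin{equation}\label{eq:facet}
 [|x|^2]=\frac58,\quad [|x|^4]=\frac{287}{720},\quad
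 \Bigl[\prod_i\cos\pi x_i\Bigr]=-\frac8{3\pi^2},\quad
 \Bigl[\sum_i\cos2\pi x_i\Bigr]=-\frac4{\pi^2}.
\end{equation}
Integration along rays shows that $\av{|x|^m}=\frac3{m+3}[|x|^m]$. Hence
\[
 \av{|x|^2}=\frac38,\qquad
 \Var\psi=\frac14\left(\frac{41}{240}-\frac9{64}\right)=\frac{29}{3840}.
\]
In particular $\mu\le8$, by \eqref{eq:corrector} with $F=\psi$.

Let $S$ consist of the eight vectors $\pi(\pm1,\pm1,\pm1)$ and the six signed permutations of $(2\pi,0,0)$. For $k\in S$ the function $\cos(k\cdot x)$ is $\Lambda$-periodic with mean zero. Put $\psi_k=\av{\psi\cos(k\cdot x)}$, and apply Green's formula to $\psi$ and $\cos(k\cdot x)$ on $V$. The terms $\psi\,\partial_\nu\cos(k\cdot x)$ cancel on opposite facets, which leaves
\[
 |k|^2\psi_k=\frac1{|V|}\int_{\partial V}(x\cdot\nu)\cos(k\cdot x)=3[\cos(k\cdot x)].
\]
By symmetry $\psi_k$ is constant on each of the two shells. Averaging over a shell and using \eqref{eq:facet}, we get
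\[
 \psi_k=-\frac8{3\pi^4}\quad(|k|^2=3\pi^2),\qquad
 \psi_k=-\frac1{\pi^4}\quad(|k|^2=4\pi^2).
\]

Now take
\[
 F=\psi+\sum_{k\in S}c_k\exp(ik\cdot x),\qquad c_k=\frac{\mu\psi_k}{|k|^2-\mu}.
\]
This function is real. By orthogonality, \eqref{eq:corrector} becomes
\begin{equation}\label{eq:series}
 \begin{aligned}
 \frac3\mu
 &\ge\av{|x|^2}+\mu\Var\psi+\sum_{k\in S}\bigl(2\mu c_k\psi_k-(|k|^2-\mu)c_k^2\bigr)\\
 &=\av{|x|^2}+\mu\Var\psi+\mu^2\sum_{k\in S}\frac{\psi_k^2}{|k|^2-\mu}.
 \end{aligned}
\end{equation}
The last expression is the left side of \eqref{eq:fccnum}, so $\mu<6.825$. After rescaling,
\[
 \mu_1(V_\FCC)=2^{2/3}\mu<1.5875\cdot6.825<10.835.\qedhere
\]
\end{proof}

\section{The global comparison}\label{sec:global}
A single radial choice of $F$ turns \eqref{eq:corrector} into a bound that involves only the second moment.

On $[0,1]$ define the nondecreasing functions
\[
 P(s)=\frac34s^{2/3}-\frac18s^{4/3}-\frac{111}{280},\qquad
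 \ell(s)=\max\Bigl\{s-\frac{64}{125},\,0\Bigr\}.
\]
From here on, integrals without limits are taken over $[0,1]$.

\begin{numlemma}\label{num:profile}
We have $\int P=0$, and
\[
 \int P^2>0.025677,\qquad
 \int\ell P>0.1693\int\ell,\qquad
 \int\ell^2>2.732\Bigl(\int\ell\Bigr)^2.
\]
\end{numlemma}

\begin{proposition}\label{prop:moment}
Let $V$ be a lattice Voronoi cell with $|V|=4\pi/3$ and $h\ge4/5$. Put $\mu=\mu_1(V)$ and $\varepsilon=\av{|x|^2}-3/5$. Then $\varepsilon\ge0$ and
\begin{equation}\label{eq:moment}
 3\ge\mu\Bigl(\frac{61}{105}+\varepsilon\Bigr)
 +\mu^2\bigl(0.025677+0.1693\,\varepsilon+0.433\,\varepsilon^2\bigr).
\end{equation}
\end{proposition}

\begin{proof}
Regard $s$ and $\sigma$ from \eqref{eq:sigma} as functions on $V$, through $r=|x|$. Since $s$ is uniformly distributed,
\[
 \av{\sigma^m}=\frac3{m+3},\qquad \varepsilon=\int e\ge0.
\]
Apply Proposition~\ref{prop:corrector} to
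\[
 F=\frac12|x|^2-\frac18(1-\sigma^2)^2=P(s)+\frac12e(s)+\text{constant}.
\]
By Lemma~\ref{lem:profile}, $|\nabla F-x|\le\frac12\sigma(1-\sigma^2)$, and therefore
\begin{equation}\label{eq:gradient}
 \av{|x|^2}-\av{|\nabla F-x|^2}
 \ge\frac35+\varepsilon-\frac14\Bigl(\frac35-\frac67+\frac13\Bigr)
 =\frac{61}{105}+\varepsilon.
\end{equation}

By the same lemma, $e$ is convex and vanishes on $[0,64/125]$. Thus $e/\ell$ is nondecreasing on $(64/125,1]$. Chebyshev's integral inequality for the measure $\ell\dd s$ shows that
\[
 \int e\chi\ge\varepsilon\,\frac{\int\ell\chi}{\int\ell}
 \qquad\text{for every bounded nondecreasing }\chi.
\]
Use this with $\chi=P$, and then with $\chi=e$ followed by $\chi=\ell$. Numerical Lemma~\ref{num:profile} yields
\[
 \int eP\ge0.1693\,\varepsilon,\qquad
 \int e^2\ge\varepsilon\,\frac{\int\ell e}{\int\ell}
 \ge\varepsilon^2\frac{\int\ell^2}{(\int\ell)^2}\ge2.732\,\varepsilon^2.
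\]
Hence
\[
 \Var F=\int P^2+\int eP+\frac14\Bigl(\int e^2-\varepsilon^2\Bigr)
 \ge0.025677+0.1693\,\varepsilon+0.433\,\varepsilon^2.
\]
Substitute this and \eqref{eq:gradient} in \eqref{eq:corrector}.
\end{proof}

\begin{numlemma}\label{num:final}
Let $0\le d\le0.0275$. If $\mu\ge4.2216-5.2d$ and $\varepsilon\ge0.01228+0.612d$, then the right side of \eqref{eq:moment} exceeds $3$.
\end{numlemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that the strict inequality in \eqref{eq:main} fails, and put $d=\min\{\delta(\Lambda),0.0275\}$. By \eqref{eq:BS}, $d\ge0$. Since $10.97-13.5\cdot0.0275<10.6$, we have both
\[
 \mu_1(V_\Lambda)\ge10.6\qquad\text{and}\qquad\mu_1(V_\Lambda)\ge10.97-13.5d.
\]
By Lemma~\ref{lem:short}, the shortest nonzero vector of $\Lambda$ has length $a>0.994$.

Let $c=(4\pi/3)^{2/3}$, so that $2.59851<c<2.59852$ and $cM_*>0.61228$. The cell $V=\sqrt c\,V_\Lambda$ has volume $4\pi/3$ and satisfies
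\begin{align*}
 h&=\tfrac12\sqrt c\,a>\tfrac12\cdot1.61\cdot0.994>\tfrac45,\\
 \mu&=\mu_1(V_\Lambda)/c\ge4.2216-5.2d,\\
 \varepsilon&=cM_*\bigl(1+\delta(\Lambda)\bigr)-\tfrac35\ge0.01228+0.612d.
\end{align*}
Proposition~\ref{prop:moment} now contradicts Numerical Lemma~\ref{num:final}. This proves \eqref{eq:main}. The two cases of \eqref{eq:excluded} follow from \eqref{eq:main} and Proposition~\ref{prop:fcc}.
\end{proof}

\begin{remark}[Limit of the method]
The trial field $U=x+\nabla\phi$ has a constant jump between opposite facets, and nothing forces the BCC eigenfunctions to share this property. An uncertified evaluation of \eqref{eq:series} at $\BCC$, summed over all nonzero frequencies, gives a bound of about $10.90$ at covolume one. We therefore do not expect any choice of $F$ to reach \eqref{eq:sharp}.
\end{remark}

\appendix
\section*{Appendix}
The three numerical lemmas need only the following hand calculations.

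\begin{proof}[Proof of Numerical Lemma~\ref{num:fcc}]
The left side of \eqref{eq:fccnum} increases with $\mu$ and the right side decreases, so take $\mu=6.825$. Using $\mu^2>46.58$, $3\pi^2<29.609$, $4\pi^2<39.479$ and $\pi^8<9489$, we bound the left side from below by
\begin{align*}
 &0.375+0.05154+46.58\left(\frac{0.005995}{22.784}+\frac{0.000632}{32.654}\right)\\
 &\qquad>0.375+0.05154+0.01225+0.0009=0.43969.
\end{align*}
The right side is less than $0.43957$.
\end{proof}

\begin{proof}[Proof of Numerical Lemma~\ref{num:profile}]
First, $\int P=\frac9{20}-\frac3{56}-\frac{111}{280}=0$, and
\[
 \int P^2=\frac{27}{112}-\frac1{16}+\frac3{704}-\Bigl(\frac{111}{280}\Bigr)^2
 =\frac{346}{13475}>0.025677.
\]
With $s_0=(4/5)^3$ and $m\ge0$,
\[
 \int\ell\,s^m=\frac1{m+2}-\frac{s_0}{m+1}+\frac{s_0^{m+2}}{(m+1)(m+2)}.
\]
Thus $\int\ell=0.119072$, $\int\ell\,s^{2/3}>0.105548$ and $\int\ell\,s^{4/3}<0.094377$. It follows that
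\[
 \int\ell P>0.079161-0.0117972-0.0472036>0.02016>0.1693\int\ell.
\]
Finally,
\[
 \frac{\int\ell^2}{(\int\ell)^2}=\frac4{3(1-s_0)}=\frac{500}{183}>2.732.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Numerical Lemma~\ref{num:final}]
The two brackets in \eqref{eq:moment} are at least $0.59323+0.612d$ and $0.02782+0.11d$. Also $\mu^2\ge17.8219-43.91d$. Now
\begin{align*}
 (4.2216-5.2d)(0.59323+0.612d)&\ge2.50437-0.502d-3.19d^2,\\
 (17.8219-43.91d)(0.02782+0.11d)&\ge0.4958+0.738d-4.84d^2.
\end{align*}
The right sides add up to $3.00017+d(0.236-8.03d)$, which exceeds $3$ for $0\le d\le0.0275$.
\end{proof}

\end{document}
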